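\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\ind}{\mathds{1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\CB}{\mathfrak{CB}}

\title{On the checkerboard estimator of a multivariate dependence measure: a short proof of strong consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

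\begin{abstract}
Writing the copula-based dependence measure $\zeta^1(\bX,Y)$ in terms of suprema of linear functionals leads to a one-page proof that its checkerboard estimator is strongly consistent for every copula. The lower bound follows from the law of large numbers, the upper bound from Hoeffding's inequality applied conditionally on the predictors. For $d$ predictors and sample size $n$ the argument covers every resolution $N$ with $N\to\infty$ and $N^d/n\to0$. It therefore contains the theorem of Griessenberger, Junker and Trutschnig, in which $N=\lfloor n^s\rfloor$ with $0<s<\frac1{2d}$, and confirms their conjecture that $0<s<\frac1d$ suffices. We also give short proofs of the basic properties of $\zeta^1$ and show that, among resolutions $N\le n$, both conditions on $N$ are necessary.
\end{abstract}

\section{Introduction}

Let $\bX=(X_1,\ldots,X_d)$ be a vector of predictors and $Y$ a response, and assume that their joint distribution function is continuous. To judge how useful the predictors are, one needs a number $\kappa(\bX,Y)$ expressing how strongly $Y$ depends on $\bX$, and a way to recover this number from data. Griessenberger, Junker and Trutschnig \cite{GJT} ask for the following properties:
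\begin{enumerate}
\item[(N)] $\kappa$ takes its values in $[0,1]$.
\item[(I)] The value $0$ occurs precisely when $\bX$ and $Y$ are independent.
\item[(C)] The value $1$ occurs precisely when $Y$ is almost surely a measurable function of $\bX$.
\item[(S)] Strictly monotone transformations of the individual variables do not change $\kappa$.
\item[(IG)] Discarding predictors does not increase $\kappa$.
\end{enumerate}
Well-known measures of this kind are those in \cite{AC,Cha} and, for $d=1$, Trutschnig's $\zeta_1$ \cite{Tru}. In \cite{GJT} the latter is extended to a measure $\zeta^1$ for arbitrary $d$ which has all five properties. It is estimated by evaluating $\zeta^1$ at the empirical copula after aggregating that copula on a grid of resolution $N$. The main theorem \cite[Theorem 6.4]{GJT} states that this checkerboard estimator is strongly consistent for every copula if $N=\lfloor n^s\rfloor$ and $0<s<\frac1{2d}$. The range $0<s<\frac1d$ is conjectured in \cite[Remark 6.5 and Section 7]{GJT}.

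The proof in \cite{GJT} passes through the checkerboard approximation of the true copula, which splits the error into two parts. The deterministic part is handled by a Lipschitz estimate, a discretization of the response and a chain of bounds for the oscillation of the Markov kernel within the cells. The random part requires a contraction property of the aggregation and the iterated logarithm bound for the empirical copula from \cite{JSV}. Paying this bound once per cell causes the restriction $s<\frac1{2d}$. For $d=1$ the same splitting appears in \cite{JGT} and, recently, in \cite{ST}. Further results on bivariate checkerboard estimators are given in \cite{ALFT,Roc,SDS}, and \cite{AW} derives rates for Lipschitz kernels by means of adapted optimal transport, building on \cite{Wie}. For $d\ge2$ we know of no proof other than the original one.

The proof given here needs none of the steps just listed. It rests on the fact that $\zeta^1$ is an average of $L^1$-norms, each of which is a supremum over test functions. For a lower bound on the estimator it is enough to consider one continuous test function at a time, and the law of large numbers applies. For an upper bound only $2^{N^d}$ sign patterns have to be considered, and Hoeffding's inequality deals with all of them at once. The estimated Markov kernel is never compared with the true one, and no convergence rate for the empirical copula or the ranks is used. The conjectured range comes out without additional work.

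The individual ingredients are classical. The lower bound is the usual argument for the lower semicontinuity of a dual norm; it uses the density of continuous functions in $L^1$, as does \cite{GJT}. Union bounds over all unions of cells, conditioning on the predictors when the partition depends on them alone, and the requirement of $o(n)$ cells all come from the theory of histogram rules, see \cite{DGL,LN,Nob}. We borrow these ideas, but not the consistency theorems of that theory or the Vapnik--Chervonenkis bounds behind them. Our contribution is to combine them with the product form of the empirical checkerboard copula (Lemma \ref{lem:mix}).

Section \ref{sec:prelim} fixes notation and lists the facts we use. Section \ref{sec:measure} derives the dual form of $\zeta^1$ and, for completeness, the five properties. The consistency theorem is proved in Section \ref{sec:est}, and Section \ref{sec:end} concludes. The necessity of the conditions on $N$ is proved in the Appendix. From \cite{GJT} only definitions are taken.

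\section{Notation and preliminaries}\label{sec:prelim}

We write $\I=[0,1]$, $\rho=d+1$, and $\lambda$, $\lambda^d$ for Lebesgue measure on $\I$, $\I^d$. Distances refer to the maximum norm, and $\nu(f)$ stands for $\int f\,d\nu$. For a $\rho$-dimensional copula $C$ and $(\bU,V)\sim C$, let $\mu_C$ be the law of $(\bU,V)$, let $\mu_{C^d}$ be the law of $\bU$, and let the Markov kernel $K_C(\bu,\cdot)$ be the conditional law of $V$ given $\bU=\bu$. The function $K_C(\bu,[0,y])$ is measurable in $\bu$ and right-continuous in $y$, hence jointly measurable.

The vector $(\bX,Y)$ always has a continuous distribution function, with marginals $F_1,\ldots,F_d,G$ and copula $A$. Thus $(F_1(X_1),\ldots,F_d(X_d),G(Y))\sim A$, and the quantile functions recover the original coordinates almost surely.

To define $\zeta^1$, let $(\bU,V)\sim C$ and let $\bR$ be uniform on $\I^d$ and independent of $(\bU,V)$. The randomized Rosenblatt transform $\bW$ of $\bU$ is a measurable function of $(\bU,\bR)$ which is uniform on $\I^d$ and satisfies $\bU=\Psi(\bW)$ a.s.\ for a measurable map $\Psi$ (see \cite[Section 3]{Rue}). The distribution function $L(C)$ of $(\bW,V)$ is the linkage of $C$ \cite{LSS}, and \cite{GJT} sets
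\begin{equation}\label{eq:def}
\zeta^1(C):=3\int_\I\int_{\I^d}\big|K_{L(C)}(\bw,[0,y])-y\big|\,d\lambda^d(\bw)\,d\lambda(y),\qquad \zeta^1(\bX,Y):=\zeta^1(A).
\end{equation}

For $N\in\mathbb N$, split $\I$ into the grid intervals $[0,\frac1N],(\frac1N,\frac2N],\ldots,(\frac{N-1}N,1]$, and call their Cartesian products cells. A copula is an $N$-checkerboard if it has a density which is constant on every cell of $\I^\rho$. The $N$-checkerboard with the same cell masses as $C$ is denoted by $\CB_N(C)$. We write $\mathcal S_N$ for the set of the $2^{N^d}$ functions $\I^d\to\{-1,1\}$ which are constant on every cell of $\I^d$.

Besides the strong law of large numbers and the univariate Glivenko--Cantelli theorem we use two standard facts. First, continuous functions are dense in $L^1(\nu)$ for every Borel probability measure $\nu$ on $\I^d$ \cite[Theorem 3.14]{Rud}. Second, independent centered random variables $\xi_1,\ldots,\xi_n$ with $|\xi_k|\le1$ satisfy Hoeffding's inequality \cite[Theorem 2]{Hoe}:
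\begin{equation}\label{eq:hoeffding}
\Prob\Big(\frac1n\sum_{k=1}^n\xi_k\ge t\Big)\le e^{-nt^2/2},\qquad t>0.
\end{equation}

\section{The dependence measure $\zeta^1$ and its dual form}\label{sec:measure}

For a $\rho$-dimensional copula $C$ and $y\in\I$ put
\[
\phi_C(y):=\int_{\I^d}\big|K_C(\bu,[0,y])-y\big|\,d\mu_{C^d}(\bu)\in[0,1].
\]
We first remove the linkage from Eq.~\eqref{eq:def}. The resulting formula is that of \cite[Lemma 5.1]{GJT}.

\begin{lem}\label{lem:formula}
Every $\rho$-dimensional copula $C$ satisfies $\zeta^1(C)=3\int_\I\phi_C\,d\lambda$.
\end{lem}
\begin{proof}
Since $\bR$ is independent of $(\bU,V)$, we have $\Prob(V\le y\mid\bU,\bR)=K_C(\bU,[0,y])$. The right-hand side is a.s.\ a function of $\bW$, and $\bW$ is a function of $(\bU,\bR)$. The tower property therefore gives $K_{L(C)}(\bW,[0,y])=K_C(\bU,[0,y])$ a.s., so the inner integral in Eq.~\eqref{eq:def} equals $\phi_C(y)$.
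\end{proof}

A \emph{test function} is a measurable map $f:\I^d\to[-1,1]$. We set
\[
z_y(v):=\ind_{[0,y]}(v)-y,\qquad J_{C,y}(f):=\int_{\I^\rho}f(\bu)\,z_y(v)\,d\mu_C(\bu,v).
\]

\begin{lem}\label{lem:dual}
We have $\phi_C(y)=\sup_fJ_{C,y}(f)$, whether the supremum is taken over all test functions or only over the continuous ones. If $C$ is an $N$-checkerboard, then $\phi_C(y)=\max_{f\in\mathcal S_N}J_{C,y}(f)$.
\end{lem}
\begin{proof}
Let $g:=K_C(\cdot,[0,y])-y$. Disintegration gives $J_{C,y}(f)=\int fg\,d\mu_{C^d}\le\phi_C(y)$, with equality for $f^*:=\ind_{\{g\ge0\}}-\ind_{\{g<0\}}$. Approximating $f^*$ in $L^1(\mu_{C^d})$ by continuous functions and truncating these to $[-1,1]$ proves the first claim. For an $N$-checkerboard the kernel can be chosen constant on every cell of $\I^d$, and then $f^*\in\mathcal S_N$.
\end{proof}

The next result is \cite[Theorem 5.6]{GJT}. It is not needed for the consistency theorem. The proof uses convexity in the way customary for such measures (compare \cite{AF,AC,Tru}).

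\begin{thm}\label{thm:prop}
The measure $\zeta^1$ has the properties (N), (I), (C), (S) and (IG).
\end{thm}
\begin{proof}
Let $\bU=(F_1(X_1),\ldots,F_d(X_d))$, $V=G(Y)$ and $p_y:=K_A(\bU,[0,y])=\Prob(V\le y\mid\bX)$. Then $\E p_y=y$ and $\phi_A(y)=\E|p_y-y|$. We use Lemma \ref{lem:formula} throughout.

(N) and (C). For $y\in(0,1)$ and $p\in\I$ we have
\[
|p-y|=|p(1-y)-(1-p)y|\le p(1-y)+(1-p)y,
\]
with equality exactly for $p\in\{0,1\}$. Hence
\begin{equation}\label{eq:max}
\phi_A(y)\le2y(1-y),
\end{equation}
so $0\le\zeta^1(A)\le1$, and $\zeta^1(A)=1$ means that $p_y\in\{0,1\}$ a.s.\ for almost every $y$. Because $\E(\ind_{\{V\le y\}}-p_y)^2=\E\,p_y(1-p_y)$, this is equivalent to $p_y=\ind_{\{V\le y\}}$ a.s.\ for almost every $y$. The last condition holds if $V$ is a function of $\bU$. Conversely, by Fubini's theorem it implies $V=\int_\I(1-p_y)\,d\lambda(y)$ a.s., which is a function of $\bU$.

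(I). By Fubini's theorem and right-continuity in $y$, we have $\zeta^1(A)=0$ if and only if $K_A(\bu,\cdot)=\lambda$ for $\mu_{A^d}$-almost every $\bu$, that is, if and only if $\bU$ and $V$ are independent.

(S). Strictly monotone transformations preserve the continuity of the marginals and the $\sigma$-field generated by $\bX$. They either preserve $V$ or replace it by $1-V$. In the second case $\phi_A(y)$ becomes $\E|1-p_{1-y}-y|=\phi_A(1-y)$, which has the same integral.

(IG). For a subvector $\bX'$ of $\bX$ we have $\Prob(V\le y\mid\bX')-y=\E(p_y-y\mid\bX')$, and conditional expectation does not increase the $L^1$-norm.
\end{proof}

\section{Strong consistency of the checkerboard estimator}\label{sec:est}

Let $(\bX_k,Y_k)$, $k\ge1$, be independent copies of $(\bX,Y)$. Applying $F_1,\ldots,F_d,G$ to the coordinates gives independent vectors $(\bU_k,V_k)=(U_{k1},\ldots,U_{k\rho})\sim A$. Outside a null set, which we discard, there are no ties and both samples have the same ranks. Let $r_{kj}$ be the rank of $U_{kj}$ among $U_{1j},\ldots,U_{nj}$. The empirical multilinear copula $\hat A_n$ spreads mass $\frac1n$ uniformly over each of the $n$ cubes $\prod_{j=1}^\rho[\frac{r_{kj}-1}n,\frac{r_{kj}}n]$. For a deterministic resolution $N=N(n)$ the estimator of \cite{GJT} is
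\[
\hat\zeta^1_n:=\zeta^1(B_n),\qquad B_n:=\CB_N(\hat A_n).
\]
The following lemma says that ranking and aggregating move every observation only slightly, and that they move the predictors without regard to the responses.

\begin{lem}\label{lem:mix}
Suppose that $N(n)\to\infty$. For every $n$ we can write
\begin{equation}\label{eq:mix}
\mu_{B_n}=\frac1n\sum_{k=1}^n\alpha_k\otimes\beta_k
\end{equation}
with probability measures $\alpha_k$ on $\I^d$ and $\beta_k$ on $\I$, depending on $n$, such that:
\begin{enumerate}
\item[(a)] $\alpha_k$ is determined by the ranks of $\bU_1,\ldots,\bU_n$;
\item[(b)] $\alpha_k\otimes\beta_k$ is concentrated within distance $\delta_n$ of $(\bU_k,V_k)$, where $\delta_n\le3$ and $\delta_n\to0$ a.s.
\end{enumerate}
\end{lem}
\begin{proof}
Take the uniform distribution on $[\frac{r-1}n,\frac rn]$ and spread the mass it gives to each grid interval uniformly over that interval. The resulting measure $\gamma_r$ is concentrated within $\frac1n+\frac1N$ of $\frac rn$. Put $\alpha_k:=\gamma_{r_{k1}}\otimes\cdots\otimes\gamma_{r_{kd}}$ and $\beta_k:=\gamma_{r_{k\rho}}$. Both sides of Eq.~\eqref{eq:mix} are uniform on every cell and have the cell masses of $\hat A_n$, so they agree. Assertion (a) is clear. Assertion (b) holds with
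\[
\delta_n:=\frac1n+\frac1N+\max_{k\le n,\ j\le\rho}\Big|\frac{r_{kj}}n-U_{kj}\Big|
\]
by the Glivenko--Cantelli theorem, since $r_{kj}/n$ is the value at $U_{kj}$ of the empirical distribution function of the uniform sample $U_{1j},\ldots,U_{nj}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(\bX,Y)$ have a continuous distribution function and an arbitrary copula $A$. If $N(n)\to\infty$ and $N(n)^d/n\to0$, then
\[
\lim_{n\to\infty}\hat\zeta^1_n=\zeta^1(A)\qquad\text{almost surely.}
\]
In particular, this holds for $N(n)=\lfloor n^s\rfloor$ with $0<s<\frac1d$.
\end{thm}
\begin{proof}
Fix $y\in\I$. We show that $\phi_{B_n}(y)\to\phi_A(y)$ a.s. For a test function $f$ put
\[
S_n(f):=\frac1n\sum_{k=1}^n\alpha_k(f)\,z_y(V_k).
\]
By Eq.~\eqref{eq:mix}, $J_{B_n,y}(f)$ is the same sum with $\beta_k(z_y)$ in place of $z_y(V_k)$. If $|v-V_k|\le\delta_n$, then $|z_y(v)-z_y(V_k)|\le\ind_{\{|v-y|\le\delta_n\}}$. Moreover $\frac1n\sum_k\beta_k=\lambda$, because $B_n$ is a copula. Hence all test functions satisfy
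\begin{equation}\label{eq:approx}
\big|J_{B_n,y}(f)-S_n(f)\big|\le\frac1n\sum_{k=1}^n\beta_k\big(\{v:|v-y|\le\delta_n\}\big)\le2\delta_n.
\end{equation}

\emph{Lower bound.} Let $f$ be a continuous test function. Uniform continuity and Lemma \ref{lem:mix}(b) give $\max_{k\le n}|\alpha_k(f)-f(\bU_k)|\to0$ a.s. By Lemma \ref{lem:dual}, Eq.~\eqref{eq:approx} and the law of large numbers,
\[
\liminf_{n\to\infty}\phi_{B_n}(y)\ge\lim_{n\to\infty}\frac1n\sum_{k=1}^nf(\bU_k)\,z_y(V_k)=J_{A,y}(f)\qquad\text{a.s.}
\]
Lemma \ref{lem:dual} provides a sequence of such $f$ along which $J_{A,y}(f)\to\phi_A(y)$. Therefore $\liminf_n\phi_{B_n}(y)\ge\phi_A(y)$ a.s.

\emph{Upper bound.} Write $z_y(V_k)=g(\bU_k)+\varepsilon_k$, where
\[
g(\bu):=K_A(\bu,[0,y])-y,\qquad\varepsilon_k:=\ind_{[0,y]}(V_k)-K_A(\bU_k,[0,y]).
\]
Lemma \ref{lem:dual}, Eq.~\eqref{eq:approx} and $|\alpha_k(f)|\le1$ yield
\begin{equation}\label{eq:upper}
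\phi_{B_n}(y)\le2\delta_n+\frac1n\sum_{k=1}^n|g(\bU_k)|+\Delta_n,\qquad
\Delta_n:=\max_{f\in\mathcal S_N}\frac1n\sum_{k=1}^n\alpha_k(f)\,\varepsilon_k.
\end{equation}
The average of the $|g(\bU_k)|$ tends to $\phi_A(y)$ a.s.\ by the law of large numbers. Conditionally on $\bU_1,\ldots,\bU_n$, the numbers $\alpha_k(f)$ are constants by Lemma \ref{lem:mix}(a), while $\varepsilon_1,\ldots,\varepsilon_n$ are independent, centered and bounded by $1$ in absolute value. Applying Eq.~\eqref{eq:hoeffding} conditionally, summing over $f\in\mathcal S_N$ and taking expectations gives
\[
\Prob(\Delta_n\ge t)\le2^{N^d}e^{-nt^2/2},\qquad t>0.
\]
This is summable in $n$ because $N^d/n\to0$. By the Borel--Cantelli lemma $\limsup_n\Delta_n\le0$ a.s., and Eq.~\eqref{eq:upper} shows $\limsup_n\phi_{B_n}(y)\le\phi_A(y)$ a.s.

\emph{Integration over $y$.} Being a function of the ranks, $B_n$ takes finitely many values, so $\phi_{B_n}(y)$ is jointly measurable in the sample and in $y$. By Fubini's theorem, almost surely $\phi_{B_n}\to\phi_A$ holds $\lambda$-almost everywhere. Since $0\le\phi_{B_n}\le1$, dominated convergence and Lemma \ref{lem:formula} finish the proof.
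\end{proof}

\begin{remk}
The R-package \emph{qmd} accompanying \cite{GJT} uses $s=\frac1{d+1}$. For every $d$ this value lies outside $(0,\frac1{2d})$, but it is covered by Theorem \ref{thm:main}.
\end{remk}

For grids no finer than that of the empirical copula, the assumptions of Theorem \ref{thm:main} cannot be weakened.

\begin{prop}\label{prop:sharp}
Suppose that $N(n)\le n$ for all $n$ and that $\hat\zeta^1_n\to\zeta^1(A)$ in probability for every $\rho$-dimensional copula $A$. Then $N(n)\to\infty$ and $N(n)^d/n\to0$.
\end{prop}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The two conditions on the resolution play separate roles. The condition $N\to\infty$ alone ensures that asymptotically no dependence is lost. The condition $N^d/n\to0$ enters only in the union bound, where it keeps the cells from mistaking noise for dependence. Our argument concerns the value of $\zeta^1$. It does not address convergence of the Markov kernels or convergence rates, and it leaves open the second conjecture of \cite[Remark 6.5]{GJT}, namely that $s=\frac1{d+1}$ is the best exponent.

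\appendix

\section{Additional proofs}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The kernel of an $N$-checkerboard $C$ is linear in $y$ on $[0,\frac1N]$. On this interval Eq.~\eqref{eq:max} therefore gives $\phi_C(y)=Ny\,\phi_C(\frac1N)\le2y(1-\frac1N)$. Using Eq.~\eqref{eq:max} itself for the remaining $y$ we obtain
\[
\zeta^1(C)\le1-6\int_0^{1/N}y\big(\tfrac1N-y\big)\,dy=1-N^{-3}.
\]
The minimum copula has $\zeta^1=1$ by property (C), so consistency for this copula forces $N\to\infty$.

Now let $A$ be the product copula, so that $\zeta^1(A)=0$. Fix $n\ge2$ and $y\in(0,1)$. With $Q$ running through the cells of $\I^d$, put
\[
T_Q:=\sum_{k=1}^n\alpha_k(Q)\,z_y(V_k),\qquad m_p:=\frac1n\sum_Q\E|T_Q|^p.
\]
Then $\max_{f\in\mathcal S_N}S_n(f)=\frac1n\sum_Q|T_Q|$. Eq.~\eqref{eq:approx} relies on Lemma \ref{lem:mix} only, and together with Lemma \ref{lem:dual} it gives $\E\phi_{B_n}(y)\ge m_1-2\E\delta_n$. We bound $m_1$ from below through $m_2$ and $m_4$.

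The variables $z_y(V_k)$ are independent of each other and of $\alpha_1,\ldots,\alpha_n$. They are centered, bounded by $1$ in absolute value, and have variance $y(1-y)$. Since $N\le n$, each $\alpha_k$ charges at most $2^d$ cells, whence $\sum_Q\alpha_k(Q)^2\ge2^{-d}$ and
\[
m_2\ge2^{-d}y(1-y).
\]
Next let $k\ne l$. The pairs $(r_{kj},r_{lj})$, $j=1,\ldots,d$, are independent, and each is uniform on the ordered pairs of distinct ranks. A grid interval $E$ satisfies $\sum_r\gamma_r(E)=n/N$, hence $\sum_r\gamma_r(E)^2\ge n/N^2$ and
\[
\E\big[\gamma_{r_{kj}}(E)\,\gamma_{r_{lj}}(E)\big]=\frac{(n/N)^2-\sum_r\gamma_r(E)^2}{n(n-1)}\le N^{-2}.
\]
It follows that $\E[\alpha_k(Q)\alpha_l(Q)]\le N^{-2d}$. Expanding the fourth power and using $0\le\alpha_k(Q)\le1$ we get
\[
m_4\le\frac1n\sum_Q\E\Big[\sum_k\alpha_k(Q)+3\sum_{k\ne l}\alpha_k(Q)\alpha_l(Q)\Big]\le1+\frac{3n}{N^d}.
\]
H\"older's inequality gives $m_2\le m_1^{2/3}m_4^{1/3}$, that is, $m_1\ge m_2^{3/2}m_4^{-1/2}$. Integrating over $y$ we arrive at
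\[
\E\hat\zeta^1_n\ge c_d\Big(1+\frac{3n}{N^d}\Big)^{-1/2}-6\,\E\delta_n,\qquad c_d:=3\int_0^1\big(2^{-d}y(1-y)\big)^{3/2}dy>0.
\]
Both $\hat\zeta^1_n$ and $\delta_n$ are bounded and tend to $0$ in probability, so their expectations tend to $0$. Consequently $n/N^d\to\infty$.
\end{proof}

\end{document}
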